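\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\taucov}{\tau_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Universality of cover time fluctuations]{A short proof of the universality of\\ cover time fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

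\begin{abstract}
Berestycki, Hermon and Teyssier proved that on vertex-transitive graphs of bounded degree, with $n$ vertices and diameter $D$, the variable $\taucov/\thit-\log n$ has a standard Gumbel limit exactly when $D^2=o(n/\log n)$. They also proved that the same condition characterises the decorrelation of the uncovered set. We give a short proof of both theorems. Sufficiency comes from one estimate on the values of the Green function listed in decreasing order, and necessity from a trace identity. The only non-elementary input is a volume growth theorem of Tessera and Tointon, which the original proof also uses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context}

Consider the rate-one continuous-time simple random walk $(X_t)_{t\ge0}$ on a finite connected vertex-transitive graph $\Gamma$, whose vertex set we also call $\Gamma$. Write $T_A$ for the hitting time of a set $A$, and $T_x=T_{\{x\}}$. The \textbf{cover time}, the \textbf{uncovered set} and the \textbf{maximal hitting time} are
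\[
\taucov=\max_{x}T_x,\qquad U(t)=\{x: T_x>t\},\qquad \thit=\max_{x,y}\E_xT_y .
\]
By transitivity, the laws of $\taucov$ and $|U(t)|$ are the same for all starting distributions.

The first order of $\taucov$ was studied by Aldous \cite{Al} and Matthews \cite{Ma}. Its fluctuations are more delicate. If the times $T_x$ were independent exponential variables of mean $\thit$, then $\taucov/\thit-\log|\Gamma|$ would be approximately Gumbel. Belius \cite{Be} showed that this prediction is correct for tori of dimension at least three. Berestycki, Hermon and Teyssier \cite{BHT} then determined all the vertex-transitive graphs of bounded degree for which it is correct. Their proof is long, and it relies on a companion paper \cite{BHT2} which sharpens the exponential approximation of hitting times due to Aldous and Brown \cite{AB}. More recently, Hartung and Klippel \cite{HK} obtained the Gumbel limit on random regular graphs, using capacities computed from a Green matrix.

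The purpose of this paper is to give a short proof of the characterisation in \cite{BHT}.

\subsection{Main results}

We denote by $n$, $d$ and $D$ the number of vertices, the degree and the diameter of $\Gamma$. We fix a vertex $o$, and $\pi$ is the uniform distribution. All limits are taken along a sequence of graphs with $d$ fixed and $n\to\infty$. The following two statements are Theorems 1.1 and 1.2 of \cite{BHT}.

\begin{thm}\label{T:main}
Along a sequence of finite connected vertex-transitive graphs of fixed degree,
\begin{equation}\label{e:Gumbel}
\P\Big(\frac{\taucov}{\thit}-\log n\le s\Big)\longrightarrow e^{-e^{-s}}\qquad\text{for every } s\in\R
\end{equation}
if and only if the diameter condition
\begin{equation}\label{e:DC}\tag{DC}
\frac{D^2\log n}{n}\longrightarrow0
\end{equation}
is satisfied.
\end{thm}

For $s\in\R$, put $t_s=\thit(\log n+s)$. Let $U'_s$ be a random set which contains each vertex independently with probability $e^{-s}/n$. We write $\dtv$ for the total variation distance between the laws of two random variables.

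\begin{thm}\label{T:uncovered}
In the same setting, with the walk started from $o$ or from $\pi$,
\begin{equation}\label{e:product}
\dtv\big(U(t_s),U'_s\big)\longrightarrow0\qquad\text{for every } s\in\R
\end{equation}
if and only if \eqref{e:DC} is satisfied.
\end{thm}

Since $\{\taucov\le t_s\}=\{U(t_s)=\emptyset\}$ and $\P(U'_s=\emptyset)\to e^{-e^{-s}}$, \eqref{e:product} implies \eqref{e:Gumbel}. It therefore suffices to show that \eqref{e:DC} implies \eqref{e:product}, and that \eqref{e:Gumbel} implies \eqref{e:DC}. We do not revisit the other results of \cite{BHT}, such as those on different time normalisations or on the last few uncovered points.

\subsection{Discussion of proof ideas and organisation of the paper}

The outline is taken from \cite{BHT}. Under \eqref{e:DC}, one computes the factorial moments of $|U(t_s)|$ through the capacities $q_A=\E_\pi T_o/\E_\pi T_A$. When \eqref{e:DC} fails, one shows that $\thit$ exceeds the quasi-stationary hitting time of a vertex by order $D^2$, and applies a union bound. The simplification lies in three changes to the way these steps are carried out.

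First, we \textbf{rank vertices by the Green function} instead of by distance. The $m$-th largest value of the Green function $G(o,\cdot)$ is at most a constant times
\[
m^{-1/3}+\frac{D^2}{n}\log\frac{2n}{m}.
\]
This follows from return probabilities and Markov's inequality, so off-diagonal heat kernel bounds are not needed. Under \eqref{e:DC}, the second term becomes $(2n/m)^{o(1)}$ once it is multiplied by $\log n$ and exponentiated, and the average of this over $m$ tends to $1$. This computation replaces the induction over scales in \cite{BHT}, together with the division into cases according to the diameter.

Second, we read capacities off an \textbf{exact linear identity} for $G$. This identity is classical, and a truncated version plays a similar role in \cite{HK}. Because it has no error term, the original Aldous--Brown inequality is accurate enough, and the refinements of \cite{BHT2} are not needed.

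Third, we prove the converse by a \textbf{trace identity}. It reduces the problem to finding an eigenvalue of order $D^{-2}$ which is at least twice the spectral gap. This replaces the gradient inequality, the lower bounds on $G$ and the study of the quasi-stationary distribution in \cite{BHT}.

The geometry enters through one theorem of Tessera and Tointon on the volume of balls (Theorem \ref{T:TT}), which we quote. We turn it into return probability bounds by the spectral embedding argument of Lyons and Oveis Gharan \cite{LO}, in place of isoperimetry and evolving sets. Apart from textbook facts, everything else is proved below, including the arguments we borrow.

\medskip
\textbf{Organisation of the paper.} Section \ref{S:prelim} contains estimates valid on all vertex-transitive graphs. Sections \ref{S:moments} and \ref{S:law} show that \eqref{e:DC} implies \eqref{e:product}. Section \ref{S:fails} proves the converse.

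\section{Preliminaries}\label{S:prelim}

We write $a\lesssim b$, or $b\gtrsim a$, when $a\le Cb$ for a positive constant $C$ depending only on $d$. Inner products and norms refer to counting measure.

Let $P$ be the transition matrix, $\Delta=I-P$ the Laplacian and $p_t=e^{-t\Delta}$ the heat kernel. Denote the eigenvalues of $\Delta$ by $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$. For $i\ge2$ put $\theta_i=1/\lambda_i$, so that $\trel=\theta_2$ is the relaxation time. Any function $\psi(\Delta)$ of the Laplacian is invariant under automorphisms. Its diagonal is therefore constant:
\begin{equation}\label{e:trace}
\psi(\Delta)(x,x)=\frac1n\sum_{i=1}^n\psi(\lambda_i)\qquad\text{for all }x.
\end{equation}
In particular, the positive semidefinite matrix $(p_t(x,y)-1/n)_{x,y}$ satisfies
\begin{equation}\label{e:mixing}
\Big|p_t(x,y)-\frac1n\Big|\le h_t:=\frac1n\sum_{i\ge2}e^{-\lambda_it}\le e^{-t/\trel}.
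\end{equation}

\subsection{Bounds on the spectrum and the heat kernel}

Let $V(r)$ be the number of vertices in a closed ball of radius $r$. We use the quadratic case of the following result of Tessera and Tointon, whose proof builds on \cite{BGT}.

\begin{thm}[{\cite[Corollary 1.5]{TT}}]\label{T:TT}
For each integer $\ell\ge1$ there is a constant $C_\ell$ with the following property. If a connected, locally finite vertex-transitive graph satisfies $V(r)\le r^{\ell+1}/C_\ell$ for some integer $r\ge C_\ell$, then $V(R)\le C_\ell(R/r)^\ell V(r)$ for all integers $R\ge r$.
\end{thm}

Take $\ell=2$ and $R=D$. For an integer $r\in[C_2,D]$, either $V(r)>r^3/C_2$ or $n\le C_2(D/r)^2V(r)$. Rounding $r$ down, and using $V(r)\ge1$ when $r$ is bounded, we obtain
\begin{equation}\label{e:volume}
V(r)\gtrsim\min\Big(r^3,\frac{nr^2}{D^2}\Big)\qquad\text{for all real }0<r\le D.
\end{equation}

\begin{prop}\label{P:count}
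Let $N(\lambda)=\#\{i\ge2:\lambda_i\le\lambda\}$. Then $\trel\le2dD^2$, and for all $\lambda>0$,
\[
N(\lambda)\lesssim D^2\lambda+n\lambda^{3/2}.
\]
\end{prop}

\begin{proof}
We follow \cite{LO}. We may assume $\lambda\ge\lambda_2$. Let $\Pi$ be the spectral projection of $\Delta$ on $(0,\lambda]$. By \eqref{e:trace}, its diagonal entries equal $a=N(\lambda)/n>0$. The vectors $F_x=\Pi\one_x$ satisfy $\|F_x-F_y\|^2=2(a-\Pi(x,y))$, so
\[
\sum_{y\sim x}\|F_x-F_y\|^2=2d\,(\Delta\Pi)(x,x)\le2d\lambda a .
\]
The triangle inequality along a geodesic gives $\|F_o-F_y\|^2\le2d\lambda a\dist(o,y)^2$. Hence $\Pi(o,y)\ge a/2$ whenever $\dist(o,y)\le r:=(2d\lambda)^{-1/2}$.

The rows of $\Pi$ sum to zero, which forces $r<D$. For $\lambda=\lambda_2$ this is the bound on $\trel$. Moreover $a=\sum_y\Pi(o,y)^2\ge V(r)a^2/4$. Thus $N(\lambda)\le4n/V(r)$, and \eqref{e:volume} finishes the proof.
\end{proof}

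\begin{corollary}\label{C:tail}
For all $u>0$,
\[
\Phi(u):=\int_u^\infty h_t\dd t\lesssim\frac1{\sqrt u}+\frac{D^2}{n}\log\Big(1+\frac{D^2}{u}\Big).
\]
\end{corollary}

\begin{proof}
By Proposition \ref{P:count},
\[
h_t=\frac1n\int_0^\infty te^{-\lambda t}N(\lambda)\dd\lambda\lesssim\frac1{t^{3/2}}+\frac{D^2}{nt},
\qquad\text{and}\qquad h_{t+D^2}\le e^{-1/(2d)}h_t .
\]
The second bound gives $\Phi(u)\lesssim\int_u^{u+D^2}h_t\dd t$, and we integrate the first.
\end{proof}

\subsection{The Green function}

Define
\[
G(x,y)=\int_0^\infty\Big(p_t(x,y)-\frac1n\Big)\dd t,\qquad g=G(o,o),\qquad\gamma=-\min_{x,y}G(x,y).
\]
The symmetric matrix $G$ annihilates constants, so $\gamma\ge0$. On the orthogonal complement of the constants it inverts $\Delta$, and has eigenvalues $\theta_2,\dots,\theta_n$. The function $x\mapsto n(g-G(x,y))$ vanishes at $y$ and has Laplacian $1$ elsewhere, which characterises $\E_xT_y$. This gives the standard identities (see \cite[Chapters 2 and 3]{AF})
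\begin{equation}\label{e:hitting}
\E_xT_y=n\big(g-G(x,y)\big),\qquad\E_\pi T_o=ng=\sum_{i\ge2}\theta_i,\qquad\thit=n(g+\gamma).
\end{equation}
Since every $\theta_i$ is at least $1/2$, we also have, for $x\ne y$,
\begin{equation}\label{e:gap}
g\ge\frac14,\qquad g-G(x,y)=\frac12\big\langle\one_x-\one_y,\,G(\one_x-\one_y)\big\rangle\ge\frac12 .
\end{equation}

Let $G_1\ge G_2\ge\dots\ge G_n$ be the values of $G(o,\cdot)$, listed with multiplicity. By transitivity, every row of $G$ has the same list. The next proposition is the main estimate of the paper.

\begin{prop}\label{P:Green}
For all $1\le m\le n$,
\[
G_m\lesssim m^{-1/3}+\frac{D^2}{n}\log\frac{2n}{m},\qquad
\gamma\lesssim n^{-1/3}+\frac{D^2}{n},\qquad
g\lesssim1+\frac{D^2\log n}{n}.
\]
\end{prop}

\begin{proof}
Let $u>0$, and let $\ell_u(y)=\int_0^up_t(o,y)\dd t$. By \eqref{e:mixing},
\[
-\frac un-\Phi(u)\le G(o,y)\le\ell_u(y)+\Phi(u).
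\]
The numbers $\ell_u(y)$ are non-negative and sum to $u$. So any $m$ vertices include one with $\ell_u(y)\le u/m$. Therefore
\[
G_m\le\frac um+\Phi(u),\qquad\gamma\le\frac un+\Phi(u).
\]
Choose $u=m^{2/3}+mD^2/n$. Then $u/m=m^{-1/3}+D^2/n$, while $u^{-1/2}\le m^{-1/3}$ and $1+D^2/u\le2n/m$. Corollary \ref{C:tail} gives the bound on $G_m$. The same choice with $m=n$ gives the bound on $\gamma$. Finally, $g=G_1$.
\end{proof}

\subsection{Exponential approximation and capacities}

Let $\emptyset\ne A\subsetneq\Gamma$. Deleting the rows and columns of $\Delta$ indexed by $A$ leaves a positive definite matrix $\Delta_A$. Denote its smallest eigenvalue by $1/\sigma_A$, so that $\sigma_A$ is the quasi-stationary hitting time of $A$. The next lemma is due to Aldous and Brown \cite{AB}, and the proof is the one in \cite[Section 2]{BHT2}.

\begin{lemma}\label{L:AB}
For all $t\ge0$,
\[
\Big(1-\frac{\trel}{\sigma_A}\Big)e^{-t/\sigma_A}\le\P_\pi(T_A>t)\le e^{-t/\sigma_A}.
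\]
Consequently $\E_\pi T_A\le\sigma_A\le\E_\pi T_A+\trel$.
\end{lemma}

\begin{proof}
We have $\P_\pi(T_A>t)=\frac1n\langle\one,e^{-t\Delta_A}\one\rangle$, which gives the upper bound. Let $\varphi$ be a unit eigenvector of $\Delta_A$ for $1/\sigma_A$, extended by zero on $A$. Keeping only its term in the spectral expansion gives the lower bound $\frac1n\langle\varphi,\one\rangle^2e^{-t/\sigma_A}$. By the Poincar\'e inequality,
\[
1-\tfrac1n\langle\varphi,\one\rangle^2\le\trel\langle\varphi,\Delta\varphi\rangle=\trel/\sigma_A .
\]
The last assertion follows by integrating over $t$.
\end{proof}

As in \cite{BHT}, the \textbf{capacity} of $A$ is $q_A=\E_\pi T_o/\E_\pi T_A$. It is non-decreasing in $A$ and equals $1$ for singletons.

\begin{lemma}\label{L:capacity}
For any weights $a:A\to\R$,
\[
\min_{x\in A}\sum_{y\in A}G(x,y)a(y)\le\frac{g}{q_A}\sum_{y\in A}a(y)\le\max_{x\in A}\sum_{y\in A}G(x,y)a(y).
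\]
\end{lemma}

\begin{proof}
Let $\nu$ be the law of $X_{T_A}$ under $\P_\pi$. For $y\in A$, the strong Markov property gives $\E_\pi T_y=\E_\pi T_A+\sum_x\nu(x)\E_xT_y$. By \eqref{e:hitting}, this reads
\[
\sum_{x\in A}\nu(x)G(x,y)=\frac{\E_\pi T_A}{n}=\frac g{q_A}.
\]
Multiply by $a(y)$, sum over $y\in A$, and use that $\nu$ is a probability measure on $A$.
\end{proof}

\section{Moments of the uncovered set}\label{S:moments}

Throughout this section and the next, we assume \eqref{e:DC} and take $n$ large. We fix $s\in\R$ and put
\[
L=\log n+s,\qquad\rho=e^{-L}=e^{-s}/n .
\]
Error terms may depend on $d$, on $s$ and on the size $k$ of the sets considered, but they are uniform over sets of that size. Our goal is the following statement.

\begin{prop}\label{P:moments}
For every fixed $k\ge1$,
\[
\sum_{|A|=k}\big|\P_\pi\big(A\subset U(t_s)\big)-\rho^k\big|\longrightarrow0 .
\]
\end{prop}

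\subsection{Strategy}

Propositions \ref{P:count} and \ref{P:Green}, together with \eqref{e:hitting} and \eqref{e:gap}, show that under \eqref{e:DC}
\begin{equation}\label{e:scales}
\frac14\le g\lesssim1,\qquad\gamma=o\Big(\frac1{\log n}\Big),\qquad\trel=o\Big(\frac n{\log n}\Big),\qquad t_s=ngL+o(n).
\end{equation}
We begin by expressing avoidance probabilities in terms of capacities.

\begin{lemma}\label{L:avoid}
Let $k\ge1$ and $t=ngL+o(n)$. For sets $A$ of size $k$,
\[
\P_\pi(T_A>t)=(1+o(1))\rho^{q_A}\ge(1-o(1))\rho^k .
\]
\end{lemma}

\begin{proof}
The left inequality of Lemma \ref{L:capacity}, with $a\equiv1$, gives $g-k\gamma\le kg/q_A$. Hence $1\le q_A\le k+o(1/\log n)$, so that $\rho^{q_A}\ge(1-o(1))\rho^k$. In particular $\E_\pi T_A=ng/q_A$ is of order $n$. By Lemma \ref{L:AB} and \eqref{e:scales},
\[
\sigma_A=\big(1+o(1/\log n)\big)\,ng/q_A .
\]
Therefore $t/\sigma_A=q_AL+o(1)$ and $\trel/\sigma_A=o(1)$. A second application of Lemma \ref{L:AB} gives the result.
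\end{proof}

It remains to bound $\sum_{|A|=k}\rho^{q_A}$ from above. We split the sum into two parts.

\begin{defn}
Let $M=\lceil(\log n)^4\rceil$ and $\delta=\max(G_M,0)$. Two distinct vertices $x,y$ are \emph{close} if $G(x,y)>\delta$. A set is \emph{clustered} if it contains two close vertices, and \emph{separated} otherwise.
\end{defn}

Each vertex is close to fewer than $M$ vertices. Also $\delta\to0$, by Proposition \ref{P:Green} and \eqref{e:DC}.

\subsection{Separated sets}

Put $W(x,y)=G(x,y)$ if $0\le G(x,y)\le\delta$, and $W(x,y)=0$ otherwise.

\begin{lemma}\label{L:expmoment}
For every fixed $K>0$, we have $\frac1n\sum_y\big(e^{KLW(o,y)}-1\big)\to0$.
\end{lemma}

\begin{proof}
Enumerate the vertices as $y_1,\dots,y_n$ so that $G(o,y_m)=G_m$. Then $W(o,y_m)$ is at most the positive part of $G_{\max(m,M)}$. By Proposition \ref{P:Green},
\[
W(o,y_m)\lesssim M^{-1/3}+\frac{D^2}{n}\log\frac{2n}{m}.
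\]
Now $LM^{-1/3}\to0$, and $LD^2/n\to0$ by \eqref{e:DC}. So there is a sequence $0<\eta=\eta_n\to0$ such that $e^{KLW(o,y_m)}\le e^\eta(2n/m)^\eta$ for all $m$. It follows that
\[
1\le\frac1n\sum_ye^{KLW(o,y)}\le e^\eta\int_0^1\Big(\frac2v\Big)^\eta\dd v=\frac{(2e)^\eta}{1-\eta}\longrightarrow1.\qedhere
\]
\end{proof}

\begin{lemma}\label{L:separated}
For fixed $k\ge1$, the sum of $\rho^{q_A}$ over separated sets of size $k$ is at most $\binom nk\rho^k+o(1)$.
\end{lemma}

\begin{proof}
This is immediate for $k=1$, so let $k\ge2$. For a separated set $A$ of size $k$, let $w$ be the maximum of $W(x,y)$ over distinct $x,y\in A$. Then $G(x,y)\le w$ for all such pairs. The right inequality of Lemma \ref{L:capacity}, with $a\equiv1$, gives $kg/q_A\le g+kw$. As $g\ge1/4$, we get $q_A\ge k-4k^2w$. Consequently
\[
\rho^{q_A}\le\rho^ke^{4k^2Lw}\le\rho^k+\rho^k\sum_{\{x,y\}\subset A}\big(e^{4k^2LW(x,y)}-1\big).
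\]
A pair of vertices lies in at most $n^{k-2}$ sets of size $k$. By transitivity, the sum over $A$ of the last term is thus at most
\[
(n\rho)^k\cdot\frac1n\sum_y\big(e^{4k^2LW(o,y)}-1\big).
\]
This tends to zero by Lemma \ref{L:expmoment}, since $n\rho=e^{-s}$.
\end{proof}

\subsection{Clustered sets}

\begin{lemma}\label{L:clustered}
For fixed $k\ge2$, the sum of $\rho^{q_A}$ over clustered sets of size $k$ tends to zero.
\end{lemma}

\begin{proof}
Given a clustered set $A$, choose a close pair $\{v,v'\}\subset A$. Then choose a maximal set $B$ with $\{v,v'\}\subset B\subset A$ that contains no other close pair. Write $|B|=j+1$, where $1\le j\le k-1$.

The vertex $v'$ is close to $v$, and by maximality each vertex of $A\setminus B$ is close to a vertex of $B$. Choosing first the $j$ vertices of $B\setminus\{v'\}$, we see that at most $n^j(kM)^{k-j}$ sets $A$ lead to a given value of $j$.

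Apply Lemma \ref{L:capacity} to $B$, with weight $g/(g+G(v,v'))\le1$ at each of $v$ and $v'$, and weight $1$ elsewhere. For every $x\in B$ we have $\sum_{y\in B}G(x,y)a(y)\le g+k\delta$. By \eqref{e:gap}, the total weight is
\[
j+\frac{g-G(v,v')}{g+G(v,v')}\ge j+\frac1{4g}.
\]
Since $\delta\to0$ and $1/4\le g\lesssim1$, there is a constant $c=c(d)>0$ such that, for large $n$,
\[
q_A\ge q_B\ge\frac{j+1/(4g)}{1+k\delta/g}\ge j+c .
\]
The sum in the statement is therefore at most $\sum_{j<k}n^j(kM)^{k-j}\rho^{j+c}=O(M^kn^{-c})=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:moments}]
Note that $\{A\subset U(t_s)\}=\{T_A>t_s\}$, and that $\binom nk\rho^k\to e^{-ks}/k!$. Consider the differences $\P_\pi(T_A>t_s)-\rho^k$ for $|A|=k$. By Lemma \ref{L:avoid}, their negative parts sum to $o(1)$. By Lemmas \ref{L:avoid}, \ref{L:separated} and \ref{L:clustered}, the differences themselves sum to at most $o(1)$. Hence their absolute values sum to $o(1)$.
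\end{proof}

\section{Law of the uncovered set}\label{S:law}

\begin{prop}\label{P:sufficient}
Under \eqref{e:DC}, the convergence \eqref{e:product} holds both under $\P_\pi$ and under $\P_o$.
\end{prop}

\begin{proof}
Write $U=U(t_s)$ and $U'=U'_s$. We first work under $\P_\pi$. Fix $k\ge0$ and $J\ge1$. For any random subset $R$ of $\Gamma$ and any set $A$ of size $k$, the Bonferroni inequalities give
\[
\bigg|\P(R=A)-\sum_{\substack{B\supset A\\|B|<k+J}}(-1)^{|B|-k}\,\P(B\subset R)\bigg|\le\sum_{\substack{B\supset A\\|B|=k+J}}\P(B\subset R).
\]
Apply this to $U$ and to $U'$, and sum over $A$. Each set $B$ is counted $\binom{|B|}{k}$ times, and $\P(B\subset U')=\rho^{|B|}$. Proposition \ref{P:moments} therefore yields
\[
\limsup_{n\to\infty}\sum_{|A|=k}\big|\P_\pi(U=A)-\P(U'=A)\big|\le2\binom{k+J}{k}\frac{e^{-(k+J)s}}{(k+J)!}=\frac{2e^{-(k+J)s}}{k!\,J!}.
\]
Letting $J\to\infty$ shows that the left side vanishes. For any integer $K\ge1$,
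\[
\dtv(U,U')\le\sum_{|A|\le K}\big|\P_\pi(U=A)-\P(U'=A)\big|+\P(|U'|>K).
\]
The last term is at most $e^{-s}/K$, so $\dtv(U,U')\to0$.

We now work under $\P_o$. Let $u=2\trel\log n$, which is $o(n)$ by \eqref{e:scales}. Let $\widetilde U$ be the set of vertices not visited during $[u,u+t_s]$. By \eqref{e:mixing}, the law of $X_u$ is within $1/n$ of $\pi$ in total variation. Hence $\dtv(\widetilde U,U')\to0$, by the Markov property and the stationary case.

Both $U$ and $\widetilde U$ contain $U(t_s+u)$. For every starting distribution, $\E|U(t)|=n\P_\pi(T_o>t)$. By Lemma \ref{L:avoid} with $k=1$, all three sets thus have expected size $e^{-s}+o(1)$. By Markov's inequality they coincide with probability tending to one, which completes the proof.
\end{proof}

\section{When the diameter condition fails}\label{S:fails}

We now show that, without \eqref{e:DC}, the upper tail of the cover time is lighter than the Gumbel tail.

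\begin{prop}\label{P:necessary}
Let $K>0$. There is $\kappa=\kappa(d,K)>0$ such that, if $n\le KD^2\log n$ and $n$ is large enough, then
\[
\P(\taucov>t_s)\le e^{-\kappa}e^{-s}\qquad\text{for all }s\ge0 .
\]
\end{prop}

Write $\sigma=\sigma_{\{o\}}$ and $S=\E_\pi T_o=\sum_{i\ge2}\theta_i$. The proposition will follow from a lower bound on $\thit-\sigma$.

\subsection{A spectral lower bound on the maximal hitting time}

\begin{lemma}\label{L:secular}
For every finite connected vertex-transitive graph with $n\ge3$,
\[
\thit-\sigma\ge\frac1\sigma\sum_{i\ge2}\theta_i(\theta_2-\theta_i).
\]
\end{lemma}

\begin{proof}
The matrix $(G(x,y)+\gamma)_{x,y}$ has non-negative entries and row sums $n\gamma$, so its eigenvalues are at most $n\gamma$. One of them is $\theta_2$, because the corresponding eigenvector of $G$ is orthogonal to constants. By \eqref{e:hitting},
\begin{equation}\label{e:PF}
\thit=S+n\gamma\ge S+\theta_2 .
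\end{equation}

Next we derive the usual secular equation for $\sigma$. By Lemma \ref{L:AB}, $\sigma\ge S>\theta_2$. So $0<\sigma^{-1}<\lambda_2$, and $\Delta-\sigma^{-1}I$ is invertible. Let $\varphi$ be an eigenvector of $\Delta_{\{o\}}$ for $\sigma^{-1}$, extended by $\varphi(o)=0$. Then $(\Delta-\sigma^{-1}I)\varphi=b\one_o$ for some $b$, and $b\ne0$ by invertibility. By \eqref{e:trace},
\[
0=\varphi(o)=b\,(\Delta-\sigma^{-1}I)^{-1}(o,o)=\frac{b\sigma}{n}\Big(-1+\sum_{i\ge2}\frac{\theta_i}{\sigma-\theta_i}\Big).
\]
The weights $w_i=\theta_i/(\sigma-\theta_i)$, $i\ge2$, therefore sum to $1$. Summing $\theta_i=w_i(\sigma-\theta_i)$ gives $S=\sigma-\sum_iw_i\theta_i$. Together with \eqref{e:PF}, this yields
\[
\thit-\sigma\ge\theta_2-\sum_{i\ge2}w_i\theta_i=\sum_{i\ge2}w_i(\theta_2-\theta_i).
\]
It remains to note that $w_i\ge\theta_i/\sigma$.
\end{proof}

To use this bound, we need the lowest eigenvalues to be spread out.

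\begin{lemma}\label{L:spread}
There is an integer $k=k(d)\ge3$ such that $D^2\lesssim\theta_k\le\theta_2/2$ whenever $n\le D^3$ and $D\ge4k$.
\end{lemma}

\begin{proof}
It suffices to show that, when $n\le D^3$,
\begin{equation}\label{e:spread}
j^{2/3}\lesssim D^2\lambda_j\lesssim j^5\qquad\text{for }2\le j\le D/4 .
\end{equation}
Indeed, we may then choose $k$, depending only on $d$, so that the lower bound for $j=k$ is at least twice the upper bound for $j=2$.

By Proposition \ref{P:count}, we have $D^2\lambda_j\gtrsim1$ and $j-1\le N(\lambda_j)\lesssim D^2\lambda_j+(D^2\lambda_j)^{3/2}$. This gives the lower bound.

For the upper bound we use the standard test functions with disjoint supports. Let $r=\lfloor D/(4j)\rfloor$, so that $r\ge D/(8j)$. Place points $x_1,\dots,x_j$ at spacing $4r$ along a geodesic of length $D$, and put $f_i=\max(2r-\dist(x_i,\cdot),0)$. No edge meets the supports of two of these functions. So any $f=\sum_ib_if_i$ with $\max_i|b_i|=1$ is $1$-Lipschitz, and $\langle f,\Delta f\rangle\le n$. On the other hand, \eqref{e:volume} and $n\le D^3$ give
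\[
\|f\|^2\ge r^2V(r)\gtrsim r^2\,n\,(r/D)^3 .
\]
The $f_i$ span a space of dimension $j$. By the min-max principle, $\lambda_j\lesssim D^3/r^5\lesssim j^5/D^2$.
\end{proof}

\subsection{Proof that the diameter condition is necessary}

\begin{proof}[Proof of Proposition \ref{P:necessary}]
For large $n$, the assumption $n\le KD^2\log n$ implies that Lemma \ref{L:spread} applies. With $k$ as in that lemma, let $S'=\sum_{i\ge k}\theta_i$. Then $S'\ge\theta_k\gtrsim D^2\gtrsim\theta_2$. By Lemma \ref{L:AB},
\[
\sigma\le S+\theta_2\le S'+k\theta_2\lesssim S'.
\]
Keeping only the terms $i\ge k$ in Lemma \ref{L:secular}, we obtain
\[
\thit-\sigma\ge\frac{\theta_2S'}{2\sigma}\gtrsim\theta_2\gtrsim D^2 .
\]
Proposition \ref{P:Green} also gives
\[
\sigma\le2S=2ng\lesssim n+D^2\log n\le(K+1)D^2\log n .
\]
Hence $\thit/\sigma\ge1+\kappa/\log n$ for some $\kappa=\kappa(d,K)>0$. For $s\ge0$, a union bound and Lemma \ref{L:AB} now give
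\[
\P(\taucov>t_s)\le n\,e^{-t_s/\sigma}\le n\exp\Big(-\Big(1+\frac\kappa{\log n}\Big)(\log n+s)\Big)\le e^{-\kappa}e^{-s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:main} and \ref{T:uncovered}]
By Proposition \ref{P:sufficient}, \eqref{e:DC} implies \eqref{e:product}, and we have already seen that \eqref{e:product} implies \eqref{e:Gumbel}.

Suppose that \eqref{e:Gumbel} holds and \eqref{e:DC} does not. Then there is $K$ such that $n\le KD^2\log n$ along a subsequence. Passing to the limit in Proposition \ref{P:necessary} gives
\[
1-e^{-e^{-s}}\le e^{-\kappa}e^{-s}\qquad\text{for all }s\ge0 .
\]
This is impossible, because $e^s(1-e^{-e^{-s}})\to1$ as $s\to\infty$. So \eqref{e:Gumbel} implies \eqref{e:DC}, and the three conditions are equivalent.
\end{proof}

\end{document}
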